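\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\BN}{\mathcal{BN}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The Bar-Natan skein module of an arbitrary three-manifold and Heegaard genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a presentation of the Bar-Natan skein module of every compact oriented three-manifold, for every boundary curve system and every commutative Frobenius algebra. The generators are marked incompressible surfaces. Each connected region between incompressible surfaces contributes one family of relations, governed by the Heegaard genus of that region. We also compute the module in closed form for punctured non-Haken manifolds and for exteriors of small knots. With the Frobenius algebra of Bar-Natan homology, it determines the Heegaard genus in the first case and the tunnel number in the second.
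\end{abstract}
\maketitle

\section{Introduction}

In \cite{AF}, Asaeda and Frohman use Bar-Natan's relations \cite{BN} to define a skein module of surfaces in a three-manifold. They show that incompressible surfaces generate it, and they compute it for examples including Seifert fibered spaces. In \cite{K1} and \cite{K2}, Kaiser extends the definition to all commutative Frobenius algebras and shows that every relation comes from compressing some surface in two ways. In \cite{R}, Russell reduces these relations to two simple types for the solid torus with $2n$ longitudes, and thereby identifies the module with the homology of the $(n,n)$ Springer variety. Further examples appear in \cite{BD}, but few computations are known; see the discussion in \cite{HRW}. The difficulty is that the surface being compressed is arbitrary, and the two results may intersect in a complicated way.

The main goal of this paper is to determine the relations in every three-manifold. We prove that it is enough to compare two incompressible surfaces which together bound a connected region, and that the only information needed about this region is its Heegaard genus. Russell's two types of relations are the simplest instance.

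Kaiser observed that the tunnel number of a knot gives a relation in the skein module of its exterior \cite[Example 9.8]{K1}. Our presentation supplies the converse. If $M$ is the exterior of a nontrivial small knot of tunnel number $\tau$, then for the Frobenius algebra of Bar-Natan homology
\[
\BN(M)\;\cong\;\F_2[H]\;\oplus\;\bigoplus_{\mathbb{N}}\F_2[H]/(H^{\tau}).
\]
For a once-punctured closed non-Haken manifold the same formula holds with $\tau$ replaced by the Heegaard genus. We also show that the module detects tunnel number one among all hyperbolic knots, and that it gives the Heegaard genus of every closed manifold with a splitting of high distance.

The topological input is the theorem of Casson and Gordon on strongly irreducible splittings \cite{CG}. We use it in the spirit of thin position \cite{ST} and of Bachman's sequences of generalized Heegaard splittings \cite{Ba}, inside an induction modeled on Newman's diamond lemma \cite{N}. The idea of reading topological information from an order of $H$-torsion is familiar from link homology \cite{Al}.

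Section \ref{prelim} collects definitions concerning skein modules and splittings. Section \ref{general} proves the presentation. Section \ref{small} computes the module of a small three-manifold. Section \ref{genus} relates torsion in the module to Heegaard genus and shows that this relationship has limits for Haken manifolds.

\section{Preliminaries}\label{prelim}

\subsection{The Bar-Natan skein module}

Let $R$ be a commutative ring, and let $\A$ be a commutative Frobenius algebra over $R$ with counit $\ep$ and comultiplication $\Delta$. Write $\Delta^k\colon \A\to\A^{\otimes k}$ for the iterated comultiplication, so that $\Delta^0=\ep$ and $\Delta^1$ is the identity. Let $h\in\A$ be the image of $\Delta(1)$ under multiplication. Our two main examples are
\begin{align*}
\A_0&=\Z[x]/(x^2), & \Delta(1)&=1\otimes x+x\otimes 1, & h&=2x,\\
\A_H&=\F_2[H][x]/(x^2+Hx), & \Delta(1)&=1\otimes x+x\otimes 1+H\,1\otimes1, & h&=H,
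\end{align*}
over $\Z$ and $\F_2[H]$ respectively. In both, $\ep(1)=0$, $\ep(x)=1$ and $\Delta(x)=x\otimes x$.

Let $M$ be a compact oriented three-manifold, and let $c$ be a system of disjoint simple closed curves in $\partial M$. Surfaces are compact, orientable and properly embedded, and they may be empty or disconnected. Isotopies fix $\partial M$. We write $|S|$ for the number of components of $S$ and $g(S)$ for the sum of their genera. A \emph{marking} of $S$ is an element of the tensor product $\A(S)$ of copies of $\A$ indexed by the components of $S$.

\begin{definition}
A \emph{disk for $S$} is an embedded disk $D$ in the interior of $M$ which meets $S$ exactly in $\partial D$. It is \emph{essential} if $\partial D$ does not bound a disk in $S$. A surface with no essential disk is \emph{incompressible}.
\end{definition}

Spheres are incompressible under this convention. By the loop theorem and an innermost circle argument, $S$ is incompressible if and only if each of its components is $\pi_1$-injective.

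Surgery along a disk $D$ produces a surface $S_D$ and a map $\Delta_D\colon\A(S)\to\A(S_D)$. On the component containing $\partial D$, this map is $\Delta$ if $\partial D$ separates the component and multiplication by $h$ otherwise. On the other components it is the identity.

\begin{definition}
The \emph{Bar-Natan skein module} $\BN(M,c,\A)$ is the direct sum of the modules $\A(S)$ over all surfaces with $\partial S=c$, modulo isotopy and the relations
\begin{align*}
&\text{(NC)}\qquad (S,f)=(S_D,\Delta_Df) &&\text{for each disk $D$ for $S$,}\\
&\text{(S)}\qquad\ \ (S\cup\partial B,f\otimes a)=\ep(a)(S,f) &&\text{for each ball $B$ disjoint from $S$.}
\end{align*}
\end{definition}

For $\A=\A_0$ this is the module of \cite{AF} and \cite{R}, with $x$ drawn as a dot. Nothing is lost by asking that the ball in (S) be empty, since its contents can first be compressed to spheres and removed.

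\begin{lemma}\label{tqft}
Suppose that $F$ is obtained from a connected surface $\Sigma$ by surgeries and deletions of spheres. Then the resulting map $\A(\Sigma)\to\A(F)$ is
\[
a\longmapsto\Delta^{|F|}\big(h^{g(\Sigma)-g(F)}a\big).
\]
In particular, $\Delta_D$ and $\Delta_{D'}$ commute when $D$ and $D'$ are disjoint disks for a surface.
\end{lemma}

\begin{proof}
We induct on the number of steps. A separating surgery preserves the formula by coassociativity and cocommutativity, and deletion of a sphere preserves it by the counit axiom. A nonseparating surgery lowers the genus by one and multiplies one tensor factor by $h$. The formula is preserved here because $\Delta^k$ is $\A$-linear for the action on any one factor.
\end{proof}

\subsection{Splittings and chambers}

Let $\Sigma$ be a connected surface whose boundary is a union of components of $c$. Take a collar on one side of $\Sigma$, pinched along $\partial\Sigma$. Attach disjoint $2$-handles to its far side, and then attach $3$-handles to some of the resulting spheres. The submanifold $W\subset M$ obtained in this way is a \emph{compression body}. Its boundary consists of $\Sigma$ and a surface $F$ with $\partial F=\partial\Sigma$. We allow $F$ to be empty or to contain spheres.

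\begin{definition}
A \emph{splitting} is a pair of compression bodies $W_-$ and $W_+$ on opposite sides of $\Sigma$ with $W_-\cap W_+=\Sigma$. Write $X=W_-\cup W_+$ and $\partial X=F_-\cup F_+$. If $F_-$ and $F_+$ are incompressible in $M$, the triple $(X,F_-,F_+)$ is a \emph{chamber}. Its \emph{Heegaard genus} $g(X)$ is the least value of $g(\Sigma)$ over all splittings giving this triple.
\end{definition}

Thus a chamber is a connected region between two incompressible surfaces with common boundary, and $g(X)$ is its usual Heegaard genus as a sutured manifold.

\begin{definition}
A splitting is \emph{strongly irreducible} if each of $W_-$ and $W_+$ contains an essential disk for $\Sigma$, and the boundary of every such disk in $W_-$ meets the boundary of every such disk in $W_+$.
\end{definition}

The next result is due to Casson and Gordon \cite{CG}. Since we allow spheres and boundary, we include the standard sweepout proof (compare \cite{RS}).

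\begin{lemma}[Casson--Gordon]\label{cg}
If a splitting is strongly irreducible, then neither $F_-$ nor $F_+$ has an essential disk in $X$.
\end{lemma}

\begin{proof}
Abstractly filling the sphere components of $F_\pm$ with balls changes neither the hypothesis nor the conclusion, so assume that there are none. Then $W_\pm$ is obtained by attaching $1$-handles to a collar of $F_\pm$, or to a ball if $F_\pm$ is empty. Let $\Gamma_\pm$ be the graph formed by their cores. It has at least one edge, and the meridians of its edges are essential in $\Sigma$. The complement of $F_-\cup\Gamma_-\cup F_+\cup\Gamma_+$ is swept out by copies $\Sigma_t$ of the interior of $\Sigma$, for $-1<t<1$.

Suppose that $E\subset X$ is an essential disk for $F_+$, and put it in general position. For a regular value $t$, the intersection $E\cap\Sigma_t$ is a union of circles. If all of them were inessential in $\Sigma_t$, innermost circle surgery would replace $E$ by a disk disjoint from $\Sigma_t$. This is impossible, because $F_+$ is $\pi_1$-injective in $W_+$. So we may choose a circle which is essential in $\Sigma_t$ and innermost in $E$ among such circles. After the same surgery, it bounds a disk on one side of $\Sigma_t$. Call $t$ positive or negative according to the side.

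The circles at one level are disjoint. The circles at two levels separated by a single critical point on $E$ can also be isotoped to be disjoint in $\Sigma$. By strong irreducibility, the sign is therefore independent of all choices and of $t$. For $t$ near $-1$ the circles are meridians of $\Gamma_-$, so the sign is negative. For $t$ near $1$ the circles all miss some meridian of $\Gamma_+$, so the sign cannot be negative. This is a contradiction, and the argument for $F_-$ is symmetric.
\end{proof}

\section{The skein module of an arbitrary three-manifold}\label{general}

\subsection{The chamber relations}

Let $\mathcal{I}(M,c,\A)$ be the direct sum of the modules $\A(F)$ over all incompressible surfaces with $\partial F=c$, modulo isotopy only. Consider a splitting of a chamber $X$ with surface $\Sigma$. Let $G$ be an incompressible surface disjoint from $X$ such that $\partial\Sigma\cup\partial G=c$. For $a\in\A$ and $f\in\A(G)$, we can compress $(\Sigma\cup G,a\otimes f)$ in either direction. By Lemma \ref{tqft}, the relation
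\begin{equation}\label{chamber}
\Big(F_-\cup G,\ \Delta^{|F_-|}\big(h^{g(\Sigma)-g(F_-)}a\big)\otimes f\Big)
=\Big(F_+\cup G,\ \Delta^{|F_+|}\big(h^{g(\Sigma)-g(F_+)}a\big)\otimes f\Big)
\end{equation}
holds in $\BN(M,c,\A)$.

This relation depends on $\Sigma$ only through its genus, and raising the genus by one has the same effect as replacing $a$ by $ha$. For a given chamber, all of the relations \eqref{chamber} therefore follow from those with $g(\Sigma)=g(X)$.

For example, let $M$ be the solid torus with four longitudes. The nested and unnested pairs of annuli bound a chamber, which is split by a four-holed sphere. For $\A=\A_0$, the choices $a=1$ and $a=x$ in \eqref{chamber} are the Type I and Type II relations of \cite{R}.

\begin{definition}
A splitting of a chamber is \emph{elementary} if it has one of the following forms.
\begin{itemize}
\item[(E1)] $X$ is a ball, $\Sigma$ and $F_-$ are concentric spheres, and $F_+$ is empty.
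\item[(E2)] $W_-$ is a collar, and $W_+$ is a collar with one $2$-handle attached along an inessential curve.
\item[(E3)] The splitting is strongly irreducible.
\end{itemize}
Let $\mathcal{Q}$ be the quotient of $\mathcal{I}(M,c,\A)$ by the relations \eqref{chamber} for elementary splittings.
\end{definition}

We devote the rest of this section to the following statement.

\begin{theorem}\label{elem}
The natural map $\mathcal{Q}\to\BN(M,c,\A)$ is an isomorphism.
\end{theorem}

\subsection{Comparing two compressing disks}

Define the \emph{complexity} of a surface to be the sum of $(g+b)^2$ over its components, where $g$ is the genus of a component and $b$ is its number of boundary curves. An essential nonseparating surgery lowers one value of $g+b$. An essential separating surgery divides one value into two positive parts. In both cases the complexity drops. An inessential surgery only splits off a sphere, so it changes neither the complexity nor the property of being incompressible. The same is true of deleting a sphere.

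Call two essential disks for $S$ \emph{joined} if they are the ends of a sequence of essential disks in which consecutive terms are disjoint. The first lemma is the usual surgery argument for disk complexes \cite{Mc}.

\begin{lemma}\label{surgery}
Let $D$ be an essential disk for $S$, and let $E$ be any disk for $S$. Suppose either that $\partial D\cap\partial E=\emptyset$, or that $D$ and $E$ are attached to the same side of the same component. Then $D$ is joined to an essential disk disjoint from $E$.
\end{lemma}

\begin{proof}
Make the disks transverse, and induct on the number of components of $D\cap E$. If there is a circle of intersection, choose one which is innermost in $E$. Replace the subdisk of $D$ which it bounds by the subdisk of $E$, and push the result off $D$. The new disk has boundary parallel to $\partial D$ and meets $E$ in fewer components.

If there are only arcs, we are in the second case of the hypothesis. Surgery along an arc which is outermost in $E$ gives two disks. They can be pushed off $D$, and each meets $E$ in fewer components. The curve $\partial D$ is a band sum of their boundaries, so at least one of them is essential.
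\end{proof}

\begin{lemma}\label{dichotomy}
Suppose that $S$ has two essential disks which are not joined. Then $S=\Sigma\cup G$, where $G$ is incompressible and $\Sigma$ is the surface of a strongly irreducible splitting of a chamber disjoint from $G$. Moreover, there are essential disks $D_\pm$, each of which is a $2$-handle core of $W_\pm$, such that every essential disk for $S$ is joined to $D_-$ or to $D_+$.
\end{lemma}

\begin{proof}
By Lemma \ref{surgery}, essential disks on different components of $S$ are joined. If two components had essential disks, it would follow that all essential disks are joined. So they all lie on a single component $\Sigma$. Put $G=S\setminus\Sigma$. Disks on the same side of $\Sigma$ are joined, so there are essential disks on both sides, and no disk on one side is joined to a disk on the other. By Lemma \ref{surgery} again, any two essential disks on opposite sides have intersecting boundaries.

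Choose essential disks $D_-$ and $D_+$ on the two sides. When $M$ is cut open along $S$, their boundaries lie on different copies of $\Sigma$. They therefore meet only in circles there, and we remove these as in Lemma \ref{surgery}. Thickening $\Sigma$ and attaching the two disks gives a splitting disjoint from $G$. As long as $F_-$ or $F_+$ has an essential disk with interior outside $X\cup G$, attach that disk to the corresponding compression body as a further $2$-handle. This process stops because complexity drops. The final splitting is strongly irreducible by the previous paragraph.

Separate $F_-$ and $F_+$ slightly along their common boundary, and consider an essential disk for $F_-\cup F_+\cup G$. Its boundary cannot lie on $G$, since it would then be an essential disk for $S$. So its boundary lies on $F_-$ or $F_+$. It cannot lie outside $X$ by construction, and it cannot lie inside $X$ by Lemma \ref{cg}. Hence there is no such disk, and $F_-$, $F_+$ and $G$ are all incompressible in $M$.
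\end{proof}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{elem}]
We construct maps $\psi_S\colon\A(S)\to\mathcal{Q}$ which are invariant under isotopy, respect (NC) and (S), and are the tautological maps when $S$ is incompressible. We induct on complexity. Assume that this has been done for all surfaces of complexity less than $m$, and let $S$ have complexity $m$.

\emph{Essential disks.} If $S$ is compressible, choose an essential disk $D$ and put $\psi_S=\psi_{S_D}\circ\Delta_D$. We claim that this does not depend on $D$.

Suppose first that $D$ and $D'$ are disjoint essential disks. Then $D'$ is a disk for $S_D$, and $D$ is a disk for $S_{D'}$. These disks may now be inessential, but both surfaces have complexity less than $m$. By induction and Lemma \ref{tqft},
\[
\psi_{S_D}\Delta_D=\psi_{S_{D,D'}}\Delta_{D'}\Delta_D=\psi_{S_{D,D'}}\Delta_D\Delta_{D'}=\psi_{S_{D'}}\Delta_{D'}.
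\]
So joined disks give the same map.

If not all essential disks are joined, we are in the situation of Lemma \ref{dichotomy}, and only $D_-$ and $D_+$ need to be compared. After surgery along $D_\pm$, the inductive hypothesis lets us continue along the remaining $2$-handles of $W_\pm$ until we reach the incompressible surface $F_\pm\cup G$. By Lemma \ref{tqft}, the two results are the two sides of \eqref{chamber} for a splitting of type (E3). They agree in $\mathcal{Q}$, which proves the claim.

Thus $\psi_S$ is defined for every surface of complexity $m$, and it respects (NC) for essential disks. It is invariant under isotopy because it involves no choices.

\emph{Inessential disks.} Let $E$ be an inessential disk for $S$. If $S$ is incompressible, then so is $S_E$, and the required identity is the relation of type (E2).

If $S$ is compressible, take an essential disk and isotope its boundary off the disk in $S$ bounded by $\partial E$. Lemma \ref{surgery} then gives an essential disk $D$ disjoint from $E$. This disk is also essential for $S_E$, which has complexity $m$. Applying the previous step to $S$ and $S_E$, and the inductive hypothesis to $S_D$, we obtain
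\[
\psi_S=\psi_{S_D}\Delta_D=\psi_{S_{D,E}}\Delta_E\Delta_D=\psi_{S_{D,E}}\Delta_D\Delta_E=\psi_{S_E}\Delta_E.
\]

\emph{Spheres.} Let $B$ be a ball disjoint from $S$. If $S$ is incompressible, (S) is the relation of type (E1). Otherwise, choose an essential disk $D$ for $S$ which misses $B$. It is also essential for $S\cup\partial B$. So (S) holds for $S$ because it holds for $S_D$ by induction.

This completes the induction, and the maps $\psi_S$ define a homomorphism $\psi\colon\BN(M,c,\A)\to\mathcal{Q}$. It is a left inverse of the natural map, since it is tautological on incompressible surfaces. It is a right inverse, since it is computed by applying (NC).
\end{proof}

Every relation \eqref{chamber} holds in the skein module, and every elementary relation follows from the relations of least genus for the same chamber. Theorem \ref{elem} therefore gives our main result.

\begin{maintheorem}
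Let $M$ be a compact oriented three-manifold, $c$ a curve system in $\partial M$, and $\A$ a commutative Frobenius algebra. Then $\BN(M,c,\A)$ is the module of marked incompressible surfaces with boundary $c$, modulo isotopy and the relations
\[
\Big(F_-\cup G,\ \Delta^{|F_-|}\big(h^{g(X)-g(F_-)}a\big)\otimes f\Big)
=\Big(F_+\cup G,\ \Delta^{|F_+|}\big(h^{g(X)-g(F_+)}a\big)\otimes f\Big).
\]
Here $(X,F_-,F_+)$ is a chamber with Heegaard genus $g(X)$, the surface $G$ is incompressible and disjoint from $X$ with $\partial F_\pm\cup\partial G=c$, $a\in\A$, and $f\in\A(G)$.
\end{maintheorem}

The presentation takes the incompressible surfaces and the Heegaard genera of the chambers as input. We make no claim here about an algorithm for listing them.

\section{Small three-manifolds}\label{small}

\subsection{The algebra of the boundary}\label{setting}

In this section $c$ is empty and $M$ is connected. We assume that $\partial M$ is a connected incompressible surface of genus $\gamma$ and that $M$ is not a ball. Let $g$ be the Heegaard genus of $M$. Since $M$ is not a handlebody, $g>\gamma$.

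Call a closed connected incompressible surface \emph{trivial} if it is a sphere bounding a ball, and \emph{peripheral} if it is parallel to $\partial M$. Let $e$ be the least genus of a closed connected incompressible surface which is neither trivial nor peripheral. If there is no such surface, put $e=\infty$ and call $M$ \emph{small}. We assume throughout that $e\geq1$. There are two main examples.
\begin{itemize}
\item $M$ is the exterior of a nontrivial knot in $S^3$. Then $\gamma=1$, and $g-1$ is the tunnel number. The manifold $M$ is small exactly when the knot is.
\item $M$ is the complement $N^\circ$ of an open ball in a closed irreducible manifold $N\neq S^3$. Then $\gamma=0$, and $g$ is the Heegaard genus of $N$. The manifold $M$ is small exactly when $N$ is non-Haken.
\end{itemize}

Disjoint peripheral surfaces are nested, and consecutive ones cobound a product. This follows from \cite[Proposition 3.1]{W} when $\gamma>0$ and from Alexander's theorem when $\gamma=0$. The region cut off by a peripheral surface on the side away from $\partial M$ is a copy of $M$, which we call a \emph{core}.

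\begin{lemma}\label{three}
Let $\Sigma$ split a chamber $X$ all of whose boundary components are trivial or peripheral. Then one of the following holds.
\begin{enumerate}
\item $X$ lies in a ball, and all of its boundary components are trivial.
\item Filling the trivial spheres turns $X$ into a product between two peripheral surfaces.
\item Filling the trivial spheres turns $X$ into a core, and $g(\Sigma)\geq g$.
\end{enumerate}
\end{lemma}

\begin{proof}
If some component of $\partial X$ bounds a ball containing $X$, we are in case (1). Otherwise each trivial sphere in $\partial X$ bounds a ball outside $X$. Adding these balls gives a connected region in the interior of $M$ bounded by peripheral surfaces, so it is a product or a core. The balls are $3$-handles added to $W_\pm$. Hence $\Sigma$ also splits the filled region, and this gives the inequality in (3).
\end{proof}

Write $[a]$ for the word of length one in the tensor algebra $T(\A)$ corresponding to $a\in\A$, and regard $\Delta(a)$ as a sum of words of length two.

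\begin{definition}
Let $B_\gamma$ be the quotient of $T(\A)$ by the two-sided ideal generated by the elements $\Delta(a)-\ep(h^{2\gamma}a)$, for $a\in\A$. Let $J_g\subset B_\gamma$ be the right ideal generated by the elements $[h^{g-\gamma}a]-\ep(h^ga)$, for $a\in\A$.
\end{definition}

\begin{theorem}\label{smallthm}
If $M$ is small, then $\BN(M,\emptyset,\A)\cong B_\gamma/J_g$.
\end{theorem}

\begin{proof}
Send a word of length $k$ to $k$ peripheral surfaces, marked by its letters in order from the core outward. Joining two consecutive copies by a vertical tube gives a surface of genus $2\gamma$ which bounds a handlebody. So the defining relations of $B_\gamma$ hold in the skein module. The generators of $J_g$ give the relations \eqref{chamber} for the innermost core. We obtain a map $B_\gamma/J_g\to\BN(M,\emptyset,\A)$.

In the other direction, take a marked incompressible surface. Apply $\ep$ to the labels of its trivial components, and read the labels of its peripheral components from the core outward. This is invariant under isotopy. To see that it respects \eqref{chamber}, put $n=g(\Sigma)$ and use Lemma \ref{three}.

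In case (1), both sides are $\ep(h^na)$ times the word of $G$. In case (2), suppose first that the ends of the product lie one in $F_-$ and one in $F_+$. Then both sides insert the letter $[h^{n-\gamma}a]$ at the same place in the word of $G$. If instead the two ends lie on the same side, one side of the relation inserts $\Delta(h^{n-2\gamma}a)$ and the other multiplies by $\ep(h^na)$. These agree in $B_\gamma$. In case (3), one side inserts $[h^{n-\gamma}a]$ at the start of the word and the other multiplies by $\ep(h^na)$. These agree modulo $J_g$ because $n\geq g$.

By the Main Theorem we obtain a map $\BN(M,\emptyset,\A)\to B_\gamma/J_g$. Trivial spheres can be removed by (S), starting from an innermost one, so the two maps are inverse.
\end{proof}

\subsection{Two computations}

For $\A_H$ and $\A_0$, put $t=[1]$ and $u=[x]$. The defining relations of $B_\gamma$ become
\[
u^2=H^{2\gamma},\quad ut=tu+Ht^2\qquad\text{and}\qquad u^2=\lambda,\quad ut=-tu
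\]
respectively, where $\lambda=1$ if $\gamma=0$ and $\lambda=0$ otherwise. Regard these as rules for rewriting their left sides. The only overlaps are $u^3$ and $u^2t$, and in each case the two reductions agree. Hence the words $t^k$ and $t^ku$, for $k\geq0$, form a basis of $B_\gamma$.

\begin{cor}\label{closed}
If $M$ is small, then
\[
\BN(M,\emptyset,\A_H)\;\cong\;\F_2[H]\;\oplus\;\bigoplus_{\mathbb{N}}\F_2[H]/(H^{g-\gamma}).
\]
In particular, the isomorphism type of this module determines the tunnel number of a small knot and the Heegaard genus of a closed non-Haken manifold.
\end{cor}

\begin{proof}
The rule $[a]\mapsto H^\gamma\ep(a)$ defines an algebra map $B_\gamma\to\F_2[H]$. Its kernel $I$ is a free module of countably infinite rank, and $B_\gamma=\F_2[H]\oplus I$. As a right ideal, $I$ is generated by the elements $[a]-H^\gamma\ep(a)$. Since $h=H$, we have $J_g=H^{g-\gamma}I$. Now apply Theorem \ref{smallthm}.
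\end{proof}

Closed non-Haken manifolds have unbounded Heegaard genus \cite{Ag}, so infinitely many different modules occur. The original module of \cite{AF} and \cite{R} retains one step of this information.

\begin{cor}
If $M$ is small, then $\BN(M,\emptyset,\A_0)$ has torsion if and only if $g=\gamma+1$. Thus torsion detects tunnel number one among small knots, and it detects lens spaces among closed non-Haken manifolds.
\end{cor}

\begin{proof}
Here $h^2=0$. If $g-\gamma\geq2$, then $J_g=0$ and the module is free. If $g-\gamma=1$, then $J_g=2(u-\lambda)B_\gamma$. Since $u-\lambda\notin2B_\gamma$, this element has order two in the quotient.
\end{proof}

\section{Relating $\BN(M,c,\A_H)$ to Heegaard genus}\label{genus}

\subsection{Fully dotted surfaces}

In this section $\A=\A_H$. To begin with, $M$ and $c$ are arbitrary. Let $\langle S\rangle$ be the class of the surface $S$ with the label $x$ on every component. Since $\Delta(x)=x\otimes x$ and $h=H$, we have
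\begin{equation}\label{dotted}
\langle S\rangle=H^{g(S)-g(S_D)}\langle S_D\rangle
\end{equation}
for every disk $D$. Since $\ep(x)=1$, deleting a sphere as in (S) does not change the class. The next theorem shows that there are no hidden coincidences among these classes.

\begin{theorem}\label{tubing}
Let $F$ and $F'$ be incompressible surfaces with boundary $c$ and genus at most $m$. The following are equivalent.
\begin{enumerate}
\item $H^{m-g(F)}\langle F\rangle=H^{m-g(F')}\langle F'\rangle$ in $\BN(M,c,\A_H)$.
\item $F$ and $F'$ are connected by a sequence of surfaces of genus at most $m$, in which each step is an isotopy, a surgery, a deletion as in {\rm (S)}, or the inverse of one of these.
\item $F$ and $F'$ are connected by a sequence of incompressible surfaces, in which each step is an isotopy or exchanges $F_-\cup G$ and $F_+\cup G$ for an elementary splitting with $g(\Sigma)+g(G)\leq m$.
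\end{enumerate}
\end{theorem}

\begin{proof}
Passing through $\Sigma\cup G$ shows that (3) implies (2), and \eqref{dotted} shows that (2) implies (1).

For $n\geq0$, let $P_n$ be the $\F_2$-vector space whose basis is the set of incompressible surfaces of genus at most $n$, modulo the equivalence in (3) with $m=n$. The natural maps $P_n\to P_{n+1}$ make $P=\bigoplus_nP_n$ into an $\F_2[H]$-module. For an incompressible surface $E$, let $[E]\in P_{g(E)}$ be its class. Define
\[
\varphi\colon\mathcal{I}(M,c,\A_H)\to P,\qquad\varphi(E,f)=\ep(f)[E],
\]
where $\ep$ is applied to every tensor factor of $f$.

The two sides of \eqref{chamber} are sent to $\ep(a)\ep(f)$ times the classes of $F_-\cup G$ and $F_+\cup G$ in $P_{g(\Sigma)+g(G)}$. For an elementary splitting these classes are equal. By Theorem \ref{elem}, $\varphi$ descends to the skein module. Applying it to (1) shows that $F$ and $F'$ have the same class in $P_m$, which is (3).
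\end{proof}

\subsection{The torsion genus}

We return to the setting of Section \ref{setting}, but we no longer assume that $M$ is small. Write $\langle\partial M\rangle$ for the class of one dotted peripheral surface.

\begin{definition}
The \emph{torsion genus} $\omega(M)$ is the least $m\geq\gamma$ such that
\[
H^{m-\gamma}\big(\langle\partial M\rangle-H^\gamma\langle\emptyset\rangle\big)=0\quad\text{in }\BN(M,\emptyset,\A_H).
\]
\end{definition}

By Theorem \ref{tubing}, this is the least genus of surfaces needed to sweep the boundary across $M$ until it vanishes, when the sweep is allowed to move backward as well as forward.

\begin{theorem}\label{bounds}
The torsion genus satisfies $\min(g,e+1)\leq\omega(M)\leq g$.
\end{theorem}

\begin{proof}
A Heegaard surface of genus $g$ compresses to a peripheral surface on one side and to the empty surface on the other. This gives the upper bound.

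Put $m=\omega(M)$, and suppose that $m<g$ and $m\leq e$. Theorem \ref{tubing} gives a sequence of type (3) from a single peripheral surface to the empty surface. We claim that each surface in this sequence has only trivial and peripheral components, and that the number of peripheral components is odd. This is false for the last surface, so the claim finishes the proof.

The claim holds for the first surface. Suppose that it holds before a step which uses the chamber $X$. We first check that every component of $\partial X$ is trivial or peripheral. All spheres have this property because $e\geq1$, and this settles type (E1).

In type (E2), the surfaces $F_-$ and $F_+$ have the same genus. If $\gamma=0$, one of them consists of spheres, and hence so does the other. If $\gamma>0$, then $M$ is irreducible, and an inessential surgery changes an incompressible component of positive genus only by an isotopy.

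In type (E3), each of $W_\pm$ contains an essential disk for $\Sigma$, so at least one of its $2$-handles is attached along an essential curve. Since $\Sigma$ is closed, each component of $F_\pm$ has genus less than $g(\Sigma)$. But $g(\Sigma)\leq m\leq e$, so these components are trivial or peripheral.

We may now apply Lemma \ref{three}. Its third case would give $g\leq g(\Sigma)\leq m$, contrary to assumption. In the other two cases $\partial X$ has an even number of peripheral components. So the step preserves parity, and the claim follows.
\end{proof}

\begin{cor}
The torsion genus equals the Heegaard genus in each of the following cases.
\begin{enumerate}
\item $M$ is small.
\item $M$ is a hyperbolic knot exterior or a punctured closed hyperbolic manifold, and $g\leq3$.
\item $M=N^\circ$, where $N$ has a Heegaard splitting of genus $n\geq2$ and Hempel distance at least $2n-2$.
\end{enumerate}
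Moreover, a hyperbolic knot has tunnel number one if and only if its exterior has torsion genus two.
\end{cor}

\begin{proof}
In case (1) we have $e=\infty$. In the hyperbolic cases $e\geq2$, so $\min(g,3)\leq\omega(M)\leq g$. This gives (2) and the last assertion. In case (3), the manifold $N$ is irreducible by Haken's lemma. Hartshorn's theorem \cite{H} states that if $N$ contains an orientable incompressible surface of genus $e\geq1$, then every Heegaard splitting has distance at most $2e$. Hence $e+1\geq n\geq g$.
\end{proof}

For random Heegaard splittings of a fixed genus, the distance tends to infinity with probability tending to one \cite{Ma}. In this sense, case (3) covers a generic closed three-manifold.

\subsection{Obstructions in the Haken case}

One might hope that $\omega(M)=g$ always holds. It does not, because the skein module records the largest genus met during a sweep, whereas Heegaard genus accumulates the handles from all stages.

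Let $M_n$ be the exterior of the connected sum of $n$ copies of the trefoil. Swallow-follow tori cut $M_n$ into a trefoil exterior and $n-1$ copies of a fixed manifold $Y$, arranged in a row. Here $Y$ is the exterior of the link formed by the trefoil and a meridian. Regard $Y$ as a chamber with one boundary torus on each side. Crossing the pieces one at a time gives
\[
\omega(M_n)\leq\max\big(2,g(Y)\big)
\]
for every $n$. On the other hand, the tunnel number of a sum of $n$ nontrivial knots is at least $n$ \cite{SS}, so the Heegaard genus of $M_n$ is unbounded. Thus the term $e+1$ cannot be removed from Theorem \ref{bounds}. For such manifolds, the exact value of the torsion genus is given by part (3) of Theorem \ref{tubing}.

\begin{thebibliography}{HRW}

\bibitem[Ag]{Ag} I. Agol, \emph{Small 3-manifolds of large genus}, Geom. Dedicata 102 (2003), 53--64.

\bibitem[Al]{Al} A. Alishahi, \emph{Unknotting number and Khovanov homology}, Pacific J. Math. 301 (2019), 15--29.

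\bibitem[AF]{AF} M. Asaeda and C. Frohman, \emph{A note on the Bar-Natan skein module}, Internat. J. Math. 18 (2007), 1225--1243.

\bibitem[Ba]{Ba} D. Bachman, \emph{Connected sums of unstabilized Heegaard splittings are unstabilized}, Geom. Topol. 12 (2008), 2327--2378.

\bibitem[BN]{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005), 1443--1499.

\bibitem[BD]{BD} J. Boerner and P. Drube, \emph{Generalized skein modules of surfaces}, arXiv:1009.3207.

\bibitem[CG]{CG} A. Casson and C. McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. 27 (1987), 275--283.

\bibitem[H]{H} K. Hartshorn, \emph{Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. 204 (2002), 61--75.

\bibitem[HRW]{HRW} M. Hogancamp, D. E. V. Rose and P. Wedrich, \emph{Bordered invariants from Khovanov homology}, arXiv:2404.06301.

\bibitem[K1]{K1} U. Kaiser, \emph{Frobenius algebras and skein modules of surfaces in 3-manifolds}, Banach Center Publ. 85 (2009), 59--81, arXiv:0802.4068.

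\bibitem[K2]{K2} U. Kaiser, \emph{Bar-Natan theory and tunneling between incompressible surfaces in 3-manifolds}, arXiv:2211.01937.

\bibitem[Ma]{Ma} J. Maher, \emph{Random Heegaard splittings}, J. Topol. 3 (2010), 997--1025.

\bibitem[Mc]{Mc} D. McCullough, \emph{Virtually geometrically finite mapping class groups of 3-manifolds}, J. Differential Geom. 33 (1991), 1--65.

\bibitem[N]{N} M. H. A. Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. 43 (1942), 223--243.

\bibitem[RS]{RS} H. Rubinstein and M. Scharlemann, \emph{Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology 35 (1996), 1005--1026.

\bibitem[R]{R} H. M. Russell, \emph{The Bar-Natan skein module of the solid torus and the homology of $(n,n)$ Springer varieties}, arXiv:0805.0286.

\bibitem[SS]{SS} M. Scharlemann and J. Schultens, \emph{The tunnel number of the sum of $n$ knots is at least $n$}, Topology 38 (1999), 265--270.

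\bibitem[ST]{ST} M. Scharlemann and A. Thompson, \emph{Thin position for 3-manifolds}, Contemp. Math. 164 (1994), 231--238.

\bibitem[W]{W} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\end{thebibliography}
\end{document}
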